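\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Frac}{Frac}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Inverting noncommutative quadratic transforms]
{Inverting noncommutative quadratic transforms by rearranging lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Presotto proved in \cite{Pre} that quadratic transforms between three dimensional Sklyanin
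$\ZZ$-algebras have inverses which are again quadratic transforms. We deduce this theorem from
one commutation relation between linear forms. The argument also constructs the transforms, and
it needs no hypothesis on the orbits of the base points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $k$. Three dimensional Sklyanin $\ZZ$-algebras are
built from an elliptic curve $Y$, a translation $\tau$ and a sequence of line bundles on $Y$.
They come in two kinds: the quadratic ones are coordinate rings of noncommutative planes
\cite{ATV,BP}, and the cubic ones are coordinate rings of noncommutative quadrics \cite{VdB}.

The classical birational maps between these surfaces have noncommutative counterparts, due to
Presotto and Van den Bergh \cite{PV} and to Presotto \cite{Pre}. With $A$ quadratic and $C$
cubic, they take the following form:
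\begin{enumerate}
\item[(i)] $\PP^2\dashrightarrow\PP^1\times\PP^1$ becomes an inclusion $C\hookrightarrow A$
depending on two points of $Y$;
\item[(ii)] $\PP^1\times\PP^1\dashrightarrow\PP^2$ becomes an inclusion
$A\hookrightarrow C^{(2)}$ depending on one point of $Y$.
\end{enumerate}
Compositions of such inclusions are called quadratic transforms. Our aim is a short proof of
the main result of \cite{Pre}.

\begin{theorem*}[Theorem \ref{thm:main}]
For every quadratic transform $\gamma:A'\hookrightarrow A^{(2^m)}$ there is a quadratic
transform $\delta:A\hookrightarrow A'^{(2^n)}$, with $|n-m|\le1$, such that
$\gamma\circ\delta$ and $\delta\circ\gamma$ are inner. In particular $\gamma$ and $\delta$
induce mutually inverse isomorphisms of function fields.
\end{theorem*}

\begin{remark}
In \cite[Theorem 7.4]{Pre} certain base points are required to lie in different $\tau$-orbits.
We do not need this. The translation $\tau$ may have finite or infinite order.
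\end{remark}

The proof in \cite{Pre} attaches a $\ZZ^2$-algebra to each of (i) and (ii). The dimensions of
its graded pieces are found from vanishing theorems for products of ideal bimodules. This
produces a one-sided inverse in each case, and the two constructions are then compared. A
related later result is that a one-point blowup of a noncommutative quadric is a two-point
blowup of a noncommutative plane. For $\tau$ of infinite order, versions of it are proved in
\cite{Pre2}, starting from the $\ZZ^2$-algebras of \cite{Pre}, and by Rogalski, Sierra and
Stafford \cite{RSS}, using noncommutative intersection theory and blowing down. Rains
\cite{Rai} has developed the birational geometry of a much larger class of noncommutative
surfaces.

The proof given here uses no modules, bimodules or $\ZZ^2$-algebras. Apart from elementary facts
on elliptic curves, its only input is the basic structure theorem for Sklyanin $\ZZ$-algebras,
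which we recall in \S\ref{sec:Z}. In \S\ref{sec:transforms} we define the transforms and match
the geometric data of (i) with those of (ii). In \S\ref{sec:inner} we reduce the theorem to the
case of one matching pair.

That case is settled in \S\ref{sec:proof}. The underlying picture is as follows. In the
commutative case, the composition of (i) and (ii) multiplies a linear form by the equation
$\ell$ of the line through the two base points. So, as a map of $\ZZ$-algebras, it is
conjugation by the powers $\ell^m$. In the noncommutative case $\ell^m$ becomes a product $u_m$
of different lines. Now lines through $x,\tau^{-1}x,\tau^{-2}x,\ldots$ commute in a suitable
sense (Lemma \ref{lem:lines}). Two applications of this rule show that conjugation by the $u_m$
carries $A$ into $C$, and two more show that $u_m$ lies in $C$. Both inverses are obtained at
once from these two facts.

\section{Acknowledgements}

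Several ingredients are borrowed. The theorem, the notion of an inner morphism, the formal Lemma
\ref{lem:compose}, the relation between the base points and the choice of the elements $u_m$ are
Presotto's \cite[\S7, \S8.1]{Pre}. The relation \eqref{eq:commute} is well known. For graded
Sklyanin algebras of infinite order, it and the degree three fact behind Lemma \ref{lem:gamma}
appear in Rogalski's calculus of point spaces \cite[Lemmas 4.1 and 4.6]{Rog}. Relations of the
same kind underlie the $I$-bases of Tate and Van den Bergh \cite{TV}. The proof of Lemma
\ref{lem:domain} is a standard argument. Our contribution is to derive the theorem from
\eqref{eq:commute} by the rearrangements in \S\ref{sec:rearrange}. All of these ingredients are
proved below in the form in which we use them.

\section{$\ZZ$-algebras}\label{sec:Z}

A $\ZZ$-algebra is a $k$-linear category with object set $\ZZ$, written as a ring
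$R=\bigoplus_{i,j}R_{i,j}$ with products $R_{i,j}\times R_{j,l}\to R_{i,l}$. We write $1$ for the
unit of any $R_{i,i}$, and say that the elements of $R_{i,j}$ have degree $j-i$. Morphisms
preserve indices and units. The Veronese algebra $R^{(v)}$ has $R^{(v)}_{i,j}=R_{vi,vj}$. A
morphism and its restrictions to Veronese algebras are denoted by the same letter.

\subsection{Sklyanin $\ZZ$-algebras}

Let $Y$ be a smooth elliptic curve and $\tau\neq\mathrm{id}$ a translation. We omit tensor signs
between line bundles, write $\Gamma(\cL)$ for $\Gamma(Y,\cL)$, and write $D\sim\cL$ for
$\cO_Y(D)\cong\cL$. For $x\in Y$ and $i\in\ZZ$ put
\[ x_i=\tau^{-i}x. \]
The class of $\cN=\cO_Y(x_1-x_0)$ is nontrivial and does not depend on $x$.

A \emph{quadratic helix} is a sequence $(\cL_i)_{i\in\ZZ}$ of line bundles of degree $3$ with
$\cL_{i+1}\cong\cL_i\cN$. A \emph{cubic helix} is a sequence $(\cL_i)_{i\in\ZZ}$ of line bundles
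of degree $2$ with $\cL_{i+2}\cong\cL_i\cN$ and $\cL_{i+1}\not\cong\cL_i$ for all $i$. Put $s=2$
in the quadratic case and $s=3$ in the cubic case.

Given a helix, let $B$ be the $\ZZ$-algebra with $B_{i,j}=\Gamma(\cL_i\cdots\cL_{j-1})$ for
$i\le j$ and $B_{i,j}=0$ for $i>j$. Let $A(Y,(\cL_i))$ be the $\ZZ$-algebra generated by the
spaces $B_{i,i+1}$, subject to the relations of degree $s$ which hold in $B$. A quadratic or
cubic \emph{Sklyanin $\ZZ$-algebra} is a $\ZZ$-algebra isomorphic to one of this form. These are
the algebras considered in \cite{Pre}, where $\tau$ is written as $\psi^3$ in the quadratic case
and as $\alpha^2$ in the cubic case.

We use the following structure theorem. See \cite{ATV,BP} and \cite[\S4]{VdB} for the quadratic
case and \cite[\S5]{VdB} for the cubic case.

\begin{theorem}\label{thm:structure}
Let $A=A(Y,(\cL_i))$.
\begin{enumerate}
\item For $n\ge0$ we have $\dim A_{i,i+n}=h_A(n)$, where $h_A(n)=(n+1)(n+2)/2$ if $A$ is
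quadratic and $h_A(n)=\lfloor(n+2)^2/4\rfloor$ if $A$ is cubic.
\item The map $A\to B$ is surjective. Its kernel is generated, both as a left ideal and as a
right ideal, by elements $g_i\in A_{i,i+s+1}$, one for each $i\in\ZZ$.
\end{enumerate}
\end{theorem}

In particular $A_{i,i+2}=\Gamma(\cL_i\cL_{i+1})$, so identities of degree two can be checked
on~$Y$.

\subsection{Fractions}

\begin{lemma}\label{lem:domain}
Let $A$ be a Sklyanin $\ZZ$-algebra. If $a\in A_{i,j}$ and $b\in A_{j,l}$ are nonzero, then
$ab\ne0$. Moreover the nonzero homogeneous elements satisfy the right Ore condition.
\end{lemma}

\begin{proof}
For $n>s$ the kernel of $A_{i,i+n}\to B_{i,i+n}$ has dimension $h_A(n)-(5-s)n=h_A(n-s-1)$. By
Theorem \ref{thm:structure}(2), multiplication by $g_i$ on either side is therefore injective.
Suppose that $ab=0$ with $a,b\neq0$ and $l-i$ minimal. As $Y$ is integral, $a$ or $b$ vanishes in
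$B$. So $a=g_ia'$ or $b=b'g_{l-s-1}$, and cancelling this factor contradicts minimality.

If $a\in A_{l,i}$ and $b\in A_{l,j}$ are nonzero, then $aA_{i,n}\cap bA_{j,n}\neq0$ for $n\gg0$,
because $h_A(n-i)+h_A(n-j)>h_A(n-l)$. This is the Ore condition.
\end{proof}

We may thus invert the nonzero homogeneous elements to get a $\ZZ$-algebra $\Frac(A)\supset A$.
The \emph{function field} of $A$ is $\Frac(A)_{0,0}$. An injective morphism $A'\to A^{(v)}$, with
$A$ and $A'$ Sklyanin, extends uniquely to an injective morphism $\Frac(A')\to\Frac(A)^{(v)}$.

\section{Quadratic transforms}\label{sec:transforms}

Given $p,q\in Y$, we define a sequence of points $(d_i)_{i\in\ZZ}$ by
\[ d_{2i}=p_i,\qquad d_{2i+1}=q_i. \]

\begin{definition}\label{def:transform}
Let $A$ be a quadratic and $C$ a cubic Sklyanin $\ZZ$-algebra.
\begin{enumerate}
\item An injective morphism $\gamma:C\to A$ is a \emph{two-point transform}, at $p,q\in Y$, if
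for some identification $A=A(Y,(\cL_i))$ we have
\[ \gamma(C_{i,i+1})=\Gamma(\cL_i(-d_i))\quad\text{for all }i. \]
\item An injective morphism $\delta:A\to C^{(2)}$ is a \emph{one-point transform}, at $r\in Y$,
if for some identification $C=A(Y,(\cM_i))$ we have
\[ \delta(A_{i,i+1})=\Gamma(\cM_{2i}\cM_{2i+1}(-r_i))\quad\text{for all }i. \]
\end{enumerate}
Both kinds are called \emph{elementary}. A \emph{quadratic transform} is a composition of
elementary transforms.
\end{definition}

Sklyanin $\ZZ$-algebras are generated in degree one. Hence the helix of the target and the points
determine the image of an elementary transform, and so they determine the transform up to an
isomorphism of its source.

\begin{remark}
These are the inclusions of \cite[Theorems 5.4 and 5.1]{Pre}. There the image is written in every
degree as a space of sections of a product of ideal bimodules. In degree one that formula gives
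the spaces displayed above, so the two descriptions specify the same maps. The condition in
degree one is also the criterion by which quadratic transforms are recognized in
\cite[\S8]{Pre}. We make no use of the formula in higher degrees. Nor do we assume that the
transforms exist: this will be part of Theorem \ref{thm:pair}.
\end{remark}

\begin{definition}
Let $(\cL_i)$ be a quadratic helix, $(\cM_i)$ a cubic helix and $p,q,r\in Y$. We say that
$((\cL_i),p,q)$ and $((\cM_i),r)$ are \emph{linked} if for all $i$
\begin{equation}\label{eq:linked}
\cM_i\cong\cL_i(-d_i),\qquad \cL_i\cong\cM_{2i}\cM_{2i+1}(-r_i).
\end{equation}
\end{definition}

For linked data we have $\cL_0\cong\cL_0\cL_1(-p-q-r)$. Therefore
\begin{equation}\label{eq:collinear}
p_a+q_b+r_c\sim\cL_{a+b+c+1}\qquad\text{for all }a,b,c\in\ZZ.
\end{equation}
We also have $p\neq q$, since $\cO_Y(p_1-q_0)\cong\cM_1\cM_0^{-1}$ and
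$\cO_Y(q_1-p_1)\cong\cM_2\cM_1^{-1}$ are both nontrivial.

\begin{lemma}\label{lem:linked}\leavevmode
\begin{enumerate}
\item Every $((\cM_i),r)$ is linked to some $((\cL_i),p,q)$.
\item Every $((\cL_i),p,q)$ with $q\notin\{p_0,p_1\}$ is linked to some $((\cM_i),r)$.
\item If there is a two-point transform at $p,q$, then $q\notin\{p_0,p_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\cL_i$ by the second formula in \eqref{eq:linked}. It has degree $3$ and
$\cL_{i+1}\cong\cL_i\cN^2\cN^{-1}$, so we have a quadratic helix. There is a unique point
$d_i\sim\cL_i\cM_i^{-1}$. Since $d_{i+2}\sim\cO_Y(d_i)\cN$, we have $d_{i+2}=\tau^{-1}d_i$. Take
$p=d_0$ and $q=d_1$.

(2) Put $\cM_i=\cL_i(-d_i)$. Then $\cM_{i+2}\cong\cM_i\cN$ and
$\cM_{i+1}\cM_i^{-1}\cong\cO_Y(d_{i+2}-d_{i+1})$. So $(\cM_i)$ is a cubic helix exactly when
$q\notin\{p_0,p_1\}$. Define $r$ by $p+q+r\sim\cL_1$. Then
$\cM_{2i}\cM_{2i+1}(-r_i)\cong\cL_{2i}\cL_{2i+1}\cL_{3i+1}^{-1}\cong\cL_i$.

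(3) Otherwise the computation in (2) gives $\cL_i(-d_i)\cong\cL_{i+1}(-d_{i+1})$ for some $i$.
Then the image of $C_{i,i+2}$ in $\Gamma(\cL_i\cL_{i+1})$ is a quotient of the symmetric square
of a two dimensional space. This is impossible, as $\dim C_{i,i+2}=4$.
\end{proof}

\section{Inner morphisms}\label{sec:inner}

\begin{definition}[{\cite[Definitions 7.1 and 7.3]{Pre}}]\label{def:inner}
Let $A$ and $A'$ be Sklyanin $\ZZ$-algebras. A morphism $\phi:A\to A^{(v)}$ is \emph{inner} if
there are nonzero $z_m\in\Frac(A)_{vm,m}$ such that $\phi(a)=z_maz_n^{-1}$ for all $a\in A_{m,n}$
and
\begin{equation}\label{eq:integral}
z_m\in A\ \text{ for }m<0,\qquad z_0=1,\qquad z_m^{-1}\in A\ \text{ for }m>0.
\end{equation}
Injective morphisms $\gamma:A'\to A^{(w)}$ and $\delta:A\to A'^{(v)}$ are \emph{inverse} to each
other if $\gamma\circ\delta$ and $\delta\circ\gamma$ are inner. In that case $\gamma$ is called
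\emph{invertible}.
\end{definition}

As $z_0=1$, an inner morphism induces the identity on the function field.

\begin{theorem}\label{thm:main}
Every quadratic transform $\gamma:A'\hookrightarrow A^{(2^m)}$ between three dimensional Sklyanin
$\ZZ$-algebras is invertible. It has an inverse which is a quadratic transform
$\delta:A\hookrightarrow A'^{(2^n)}$ with $|n-m|\le1$.
\end{theorem}

We deduce this from a formal lemma and from Theorem \ref{thm:pair}, whose proof occupies the next
section.

\begin{lemma}\label{lem:compose}
If $\gamma_1:A'\to A^{(w_1)}$ and $\gamma_2:A''\to A'^{(w_2)}$ have inverses
$\delta_1:A\to A'^{(v_1)}$ and $\delta_2:A'\to A''^{(v_2)}$, then $\delta_2\delta_1$ is inverse to
$\gamma_1\gamma_2$.
\end{lemma}

\begin{proof}
Let $\gamma_1\delta_1$ and $\gamma_2\delta_2$ be conjugation by $(z_m)$ and $(z'_m)$. Then
$\gamma_1\gamma_2\delta_2\delta_1$ is conjugation by the elements $\gamma_1(z'_{v_1m})z_m$, which
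again satisfy \eqref{eq:integral}. The same argument applies to
$\delta_2\delta_1\gamma_1\gamma_2$.
\end{proof}

\begin{theorem}\label{thm:pair}
Let $((\cL_i),p,q)$ and $((\cM_i),r)$ be linked, and put $A=A(Y,(\cL_i))$ and $C=A(Y,(\cM_i))$.
Then there are a two-point transform $\gamma:C\to A$ at $p,q$ and a one-point transform
$\delta:A\to C^{(2)}$ at $r$ which are inverse to each other.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:linked}, the data of any elementary transform belong to a linked pair. Up to an
isomorphism of its source, the transform is then one of the two maps in Theorem \ref{thm:pair}.
So it has an inverse which is elementary of the other kind. By Lemma \ref{lem:compose}, a
composition of elementary transforms is inverted by composing these inverses in the opposite
order. Here $m$ counts the one-point factors of $\gamma$ and $n$ counts its two-point factors.
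The two kinds alternate, so $|n-m|\le1$.
\end{proof}

\section{Inverting the elementary transforms}\label{sec:proof}

In this section we prove Theorem \ref{thm:pair}, whose notation we keep. We write $\doteq$ for
equality up to a nonzero scalar. For an effective divisor $D\sim\cL_n$, let $[D]_n\in A_{n,n+1}$
be a nonzero section with divisor $D$. It is unique up to a scalar, and we think of it as the
equation of a line.

\subsection{Lines through a point}

Fix $x\in Y$ and $n\in\ZZ$, and put $\cF=\cL_n(-x)$. For every $j$ we can choose an isomorphism
$\cF\cong\cL_{n+j}(-x_j)$. It turns a section $\xi\in\Gamma(\cF)$ with divisor $E$ into an element
$\xi^{(j)}\in A_{n+j,n+j+1}$ with divisor $x_j+E$. For $\xi,\eta\in\Gamma(\cF)$ we have
\begin{equation}\label{eq:commute}
\xi^{(j)}\eta^{(j+1)}=\eta^{(j)}\xi^{(j+1)}\quad\text{in }A,
\end{equation}
since both sides are the image of $\xi\eta\in\Gamma(\cF^2)$ in $\Gamma(\cL_{n+j}\cL_{n+j+1})$.
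This relation has two consequences.

\begin{lemma}\label{lem:lines}
Let $E_0,\ldots,E_t$ be effective divisors with $x_j+E_j\sim\cL_{n+j}$. Up to a nonzero scalar,
the product
\[ [x_0+E_0]_n\,[x_1+E_1]_{n+1}\cdots[x_t+E_t]_{n+t}\in A \]
does not change when the $E_j$ are permuted.
\end{lemma}

\begin{proof}
Each $E_j$ is the divisor of a section of $\cF$, and \eqref{eq:commute} exchanges two adjacent
ones.
\end{proof}

When the $x_j$ are consecutive terms of the sequence $(p_i)$, we call this \emph{rearranging along
$p$}, and similarly for $q$ and $r$. The $E_j$ are the \emph{residual divisors}. No points are
assumed to be distinct.

\begin{lemma}\label{lem:gamma}
The maps $C_{i,i+1}\to A_{i,i+1}$ given by isomorphisms $\cM_i\cong\cL_i(-d_i)$ extend to a
morphism $\gamma:C\to A$.
\end{lemma}

\begin{proof}
Let $\rho\in C_{n,n+1}\otimes C_{n+1,n+2}\otimes C_{n+2,n+3}$ be a defining relation of $C$. Take
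$x=d_n$ above, so that $d_{n+2}=x_1$. Mapping the factors of $\rho$ to $A$ and multiplying the
last two, we obtain an element
\[ \rho'\in\Gamma(\cL_n(-x_0))\otimes\Gamma(\cL_{n+1}\cL_{n+2}(-x_1))
   \cong\Gamma(\cF)\otimes\Gamma(\cF\cL_{n+2}) \]
whose product vanishes on $Y$. A basis $\xi,\eta$ of $\Gamma(\cF)$ has no common zero, so it
gives an exact Koszul sequence
\[ 0\to\cL_{n+2}\to\Gamma(\cF)\otimes_k\cF\cL_{n+2}\to\cF^2\cL_{n+2}\to0. \]
Taking sections, we find that $\rho'=\xi^{(0)}\otimes\eta^{(1)}a-\eta^{(0)}\otimes\xi^{(1)}a$ for
some $a\in A_{n+2,n+3}$. By \eqref{eq:commute} the product of $\rho'$ vanishes in $A$.
\end{proof}

On $C_{2m,2m+2}=\Gamma(\cM_{2m}\cM_{2m+1})$, the map $\gamma$ is induced by the isomorphism
$\cM_{2m}\cM_{2m+1}\cong\cL_{2m}\cL_{2m+1}(-p_m-q_m)$. Hence
\begin{equation}\label{eq:W}
\gamma\bigl(\Gamma(\cM_{2m}\cM_{2m+1}(-r_m))\bigr)=W_m:=\Gamma(\cL_{2m}\cL_{2m+1}(-p_m-q_m-r_m)).
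\end{equation}
The injectivity of $\gamma$ will be proved in \S\ref{sec:end}.

\subsection{The conjugating elements}\label{sec:rearrange}

By \eqref{eq:collinear} we can define
\[ \ell(a,b,c)=[p_a+q_b+r_c]_{a+b+c+1}. \]
Put $I_m=\{0,\ldots,m-1\}$ for $m\ge0$ and $I_m=\{m,\ldots,-1\}$ for $m<0$. In both cases
$j\mapsto m-1-j$ reverses $I_m$. With products taken in order of increasing index, let
\[ u_m=\prod_{j\in I_m}\ell(j,j,m-1-j). \]
The factor with index $j$ lies in $A_{m+j,m+j+1}$. Thus $u_0=1$, while $u_m\in A_{m,2m}$ for
$m>0$ and $u_m\in A_{2m,m}$ for $m<0$. Put $z_m=u_m^{-1}$ for $m\ge0$ and $z_m=u_m$ for $m\le0$.
These elements satisfy \eqref{eq:integral}, and they define an injective morphism
\[ \phi:A\to\Frac(A)^{(2)},\qquad\phi(a)=z_maz_n^{-1}\quad\text{for }a\in A_{m,n}. \]

\begin{proposition}\label{prp:conjugate}
For all $m\in\ZZ$ we have $\phi(A_{m,m+1})=W_m$.
\end{proposition}

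\begin{proof}
First take an element of the form $a=[p_{-1}+E]_m$, and put $a'=[p_m+E]_{2m+1}$. The element
$b=\ell(-1,m,m)\,a'$ of $A_{2m,2m+2}$ has divisor $(p_{-1}+E)+p_m+q_m+r_m$, so it lies in $W_m$.
We claim that $\phi(a)\doteq b$.

In each of the two computations below we rearrange first along $p$ and then along $q$, each time
moving the first residual divisor to the last place. That divisor is $E$ in the first step. It is
$p_{-1}+r_m$ in the second step, which involves only the factors $\ell$. If $m\ge0$, then
\begin{align*}
a\,u_{m+1}&=a\prod_{j=0}^{m}\ell(j,j,m-j)
 \doteq\Bigl(\prod_{j=0}^{m}\ell(j-1,j,m-j)\Bigr)a'\\
 &\doteq\Bigl(\prod_{j=0}^{m-1}\ell(j,j,m-1-j)\Bigr)\ell(-1,m,m)\,a'=u_m\,b.
\end{align*}
If $m<0$, then, leaving the first factor untouched in the first step,
\begin{align*}
b\,u_{m+1}&=\ell(-1,m,m)\,a'\prod_{j=m+1}^{-1}\ell(j,j,m-j)\\
 &\doteq\ell(-1,m,m)\Bigl(\prod_{j=m+1}^{-1}\ell(j-1,j,m-j)\Bigr)a\\
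 &\doteq\Bigl(\prod_{j=m}^{-1}\ell(j,j,m-1-j)\Bigr)a=u_m\,a.
\end{align*}
In both cases this says that $z_maz_{m+1}^{-1}\doteq b$, as claimed.

So $\phi$ maps $\Gamma(\cL_m(-p_{-1}))$ into $W_m$. Exchanging $p$ and $q$ leaves
\eqref{eq:collinear}, the elements $u_m$ and the spaces $W_m$ unchanged, so $\phi$ also maps
$\Gamma(\cL_m(-q_{-1}))$ into $W_m$. Since $p\neq q$ and $\cL_m$ is very ample, these two planes
span $A_{m,m+1}$. Finally, $\phi$ is injective and $\dim A_{m,m+1}=3=\dim W_m$.
\end{proof}

\begin{proposition}\label{prp:inC}
For all $m\in\ZZ$ we have $u_m\in\gamma(C)$.
\end{proposition}

\begin{proof}
Rearrange $u_m$ along $q$, reversing the order of the residual divisors. This gives
\[ u_m\doteq\prod_{j\in I_m}\ell(m-1-j,j,j). \]
The new product can be rearranged along $r$. Its residual divisors are
\[ q_j+p_{m-1-j}=d_{2j+1}+d_{2m-1-(2j+1)},\qquad j\in I_m. \]
Every orbit of the involution $i\mapsto2m-1-i$ of $I_{2m}$ contains exactly one number $2j+1$
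with $j\in I_m$, and also exactly one number $m+j$ with $j\in I_m$. So the same divisors can be
listed as $d_{m+j}+d_{m-1-j}$, $j\in I_m$. Hence
\[ u_m\doteq\prod_{j\in I_m}[d_{m+j}+d_{m-1-j}+r_j]_{m+j}. \]
The factor with index $j$ lies in $\Gamma(\cL_{m+j}(-d_{m+j}))=\gamma(C_{m+j,m+j+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}\label{sec:end}

As $A$ is generated in degree one, Proposition \ref{prp:conjugate} and \eqref{eq:W} give
\begin{equation}\label{eq:sandwich}
\phi(A_{m,n})\subset\gamma(C_{2m,2n})\subset A_{2m,2n}.
\end{equation}
In particular $\phi$ is an inner morphism $A\to A^{(2)}$.

\emph{The map $\gamma$ is a two-point transform.} Only injectivity remains to be shown. Suppose
that $\gamma(c)=0$ for some nonzero $c\in C_{i,j}$. By Lemma \ref{lem:domain}, after multiplying
$c$ on the left we may assume that $i=2m$. By the same lemma, for $n\gg0$ the kernel of $\gamma$ on
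$C_{2m,2n}$ contains the space $cC_{j,2n}$ of dimension $h_C(2n-j)$. So \eqref{eq:sandwich} yields
\[ h_A(n-m)\le h_C(2n-2m)-h_C(2n-j). \]
The left side grows quadratically in $n$ and the right side at most linearly, a contradiction.

\emph{The inverse.} By \eqref{eq:sandwich} we can now define an injective morphism
\[ \delta=\gamma^{-1}\circ\phi:A\to C^{(2)}. \]
It is a one-point transform at $r$, by Proposition \ref{prp:conjugate} and \eqref{eq:W}. The
composition $\gamma\circ\delta=\phi$ is inner.

\emph{The other composition.} Extend $\gamma$ to $\Frac(C)$. By Proposition \ref{prp:inC} we have
$z_m=\gamma(y_m)$ for elements $y_m\in\Frac(C)_{2m,m}$ which satisfy \eqref{eq:integral} with $C$
in place of $A$. For $c\in C_{m,n}$ we get
\[ \gamma(\delta\gamma(c))=\phi(\gamma(c))=z_m\gamma(c)z_n^{-1}=\gamma(y_mcy_n^{-1}). \]
Since $\gamma$ is injective, $\delta\gamma(c)=y_mcy_n^{-1}$. So $\delta\circ\gamma$ is inner. This
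proves Theorem \ref{thm:pair}, and with it Theorem \ref{thm:main}.\qed

\begin{remark}
The noncommutative Cremona transform of \cite{PV} at three distinct non-collinear points $p,q,x$
is the inclusion of the subalgebra of $A^{(2)}$ generated by the spaces
$\Gamma(\cL_{2i}\cL_{2i+1}(-p_i-q_i-x_i))$. Label the points so that $q\neq p_1$. This subalgebra
is then the image of the one-point transform at $x$ followed by the two-point transform at $p,q$,
and both exist by Lemma \ref{lem:linked} and Theorem \ref{thm:pair}. So Theorem \ref{thm:main}
applies to every such Cremona transform. For points in different $\tau$-orbits this factorization
is \cite[Theorem 6.2]{Pre}.
\end{remark}

\end{document}
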